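# Flag-transitive affine planes of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd prime power $Q$ we determine all spreads of $\mathbb F_{Q^2}$ into subspaces of order $Q$ that are invariant under the cyclic group of order $Q+1$. They are the Desarguesian spread and the Kantor–Suetake spreads. This classifies the flag-transitive affine planes of odd order $p^n$, in every dimension and over every kernel, under the standard hypothesis $\gcd((p^n+1)/2,n)=1$. We also remove that hypothesis for all but finitely many kernels in each dimension. The main tool is a lower bound for the number of rational zeros of an irreducible multilinear form, valid over every field of odd order.

## 1. Introduction

Finite flag-transitive linear spaces are classified except when the group is one-dimensional affine [6, 17]. The open case includes the $t$-spreads of $V(d,q)$ on which a subgroup of $\Gamma\mathrm L(1,q^d)$ is transitive. Jameson and Sheekey [12] solved the cyclic case for $(t,d)=(2,6)$ in characteristic greater than three. The most studied case is $d=2t$, which gives the flag-transitive affine planes and goes back to Foulser [11]. We treat this case for arbitrary $t$ and odd $q$.

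### Notation and the known planes

Let $p$ be an odd prime, $Q=p^n$, and $K=\mathbb F_Q\subset L=\mathbb F_{Q^2}$. Put
$$\bar w=w^Q,\qquad N(w)=w\bar w,\qquad \mu=\{c\in L:N(c)=1\}.$$
Let $\square$ be the set of nonzero squares of $K$. Fix $\omega\in L^*$ with $\bar\omega=-\omega$. If $b\in\omega K^*$, then $b^2$ is a nonsquare of $K$.

A *spread* of $L$ is a set of $Q+1$ additive subgroups of order $Q$, called *components*, any two of which meet in $0$. Their cosets are the lines of an affine plane of order $Q$. Its *kernel* is the field $\mathbb F_q$ of additive endomorphisms preserving every component. Its *dimension* $t$ is defined by $Q=q^t$.

For $b\in\omega K^*$ and $\tau\in\operatorname{Aut}L$, put
$$W=W_{b,\tau}=\{x+bx^\tau:x\in K\},$$
$$\mathcal S_{b,\tau}=\{cW:N(c)=1\}\ \cup\ \{cW^\tau:N(c)=b^2\}.$$
The subgroup $W_{b,\tau}$ depends only on $b$ and $\sigma=\tau|_K$, and we also write it as $W_{b,\sigma}$. If $\sigma=1$, then $\mathcal S_{b,\tau}$ is Desarguesian. Otherwise these are the spreads of Kantor and Suetake [13, 14, 21], written in a uniform way. The only other known flag-transitive affine plane of odd order is Hering's plane of order $27$.

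### Previous results

Put
$$m=\gcd\big((Q+1)/2,\ n\big).$$
Ebert [9] showed that if $m=1$, then a flag-transitive plane of one-dimensional affine type is a *$\mathcal C$-plane* or an *$\mathcal H$-plane*. This means that its spread is invariant under the subgroup of $L^*$ of order $(Q+1)(q-1)$, or under the subgroup of index two in it. Both groups contain $\mu$. The following was known.

- The $\mathcal C$- and $\mathcal H$-planes of odd order were classified for $t=2$ by Baker and Ebert [2]. They were classified for $t=3$ in a series of papers culminating in [3, 1].
- Prince [20] determined the flag-transitive affine planes of order at most $125$.
- Feng [10] reformulated the problem in terms of planar functions and commutative semifields. He studied the case of semifields of rank two, and he classified the $\mathcal C$- and $\mathcal H$-planes when $t$ is prime and $q$ is large in terms of $t$.

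Feng's result for prime $t$ uses a theorem of Menichetti, which Nagy and Zhou [18] have since shown to be false for every prime $t\ge5$. Feng records as an open problem whether the hypothesis $m=1$ can be dropped.

### New results

**Theorem A.** *For every odd prime power $Q$, the spreads of $L$ invariant under $\mu$ are exactly the spreads $u\mathcal S_{b,\tau}$ with $u\in L^*$. In particular, every $\mathcal C$-plane and every $\mathcal H$-plane of odd order is Desarguesian or a Kantor–Suetake plane.*

**Theorem B.** *Let $\Pi$ be a flag-transitive affine plane of odd order $Q=p^n=q^t$ with kernel $\mathbb F_q$. Suppose that $m=1$ or that $q>32(tm)^4$. Then $\Pi$ is Desarguesian, a Kantor–Suetake plane, or Hering's plane of order $27$.*

For example, Theorem B covers every odd $p$ when $n$ is a power of $2$. For arbitrary $n$ it covers every $p>32n^8$. Since $m\le t\log_3q$, it leaves only finitely many odd orders in each dimension $t$. We do not settle the odd orders with $m>1$ and $q\le32(tm)^4$, and we do not treat even order.

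Call an additive subgroup $W\subset L$ of order $Q$ *planar* if $N(w)=N(w')$ implies $w'=\pm w$ for $w,w'\in W$. The reduction to this condition is due to Feng [10]. Both theorems rest on its complete solution.

**Theorem C.** *An additive subgroup $W\subset L$ of order $Q$ is planar if and only if $W=uW_{b,\sigma}$ for some $u\in L^*$, $b\in\omega K^*$ and $\sigma\in\operatorname{Aut}K$.*

To prove it, we attach to a planar $W$ two multilinear determinants with no common zero on $\mathbb P^1(K)$. The zero sets of the $q+1$ members of their pencil partition that line. We show that irreducible members have too many zeros for this, so some member factors. The factorization then determines $W$.

### Results quoted

Theorems A and C use only (Q1). Theorem B also uses (Q2)–(Q4) and Zsigmondy's theorem.

**(Q1)** (Carlitz [8].) If $\ell:K\to K$ is an additive bijection and the quadratic character of $\ell(x)/x$ is constant on $K^*$, then $\ell(x)=ax^\sigma$ with $a\in K^*$ and $\sigma\in\operatorname{Aut}K$.

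**(Q2)** ([22, 11, 6, 17].) A flag-transitive affine plane of odd order $Q$ is Desarguesian, the nearfield plane of order $9$, or Hering's plane of order $27$, or else it arises from a spread of $L$ on which a subgroup of $L^*\rtimes\operatorname{Aut}L$ is transitive.

The nearfield plane is the only non-Desarguesian translation plane of order $9$, so it is a Kantor–Suetake plane.

**(Q3)** (Weil; see Katz [15].) If $\theta$ has degree $d\ge2$ over $\mathbb F_q$ and $\chi$ is a nontrivial character of $\mathbb F_q(\theta)^*$, then $\big|\sum_{\lambda\in\mathbb F_q}\chi(\lambda+\theta)\big|\le(d-1)\sqrt q$.

**(Q4)** (Cafure–Matera [7].) An absolutely irreducible polynomial of degree $\delta$ over $\mathbb F_q$ has a zero with coordinates in $\mathbb F_q$ if $q>2\delta^4$.

## 2. Multilinear forms

In this section $k=\mathbb F_q$ is a subfield of $K$ with $[K:k]=t\ge2$, and $\Omega$ is an algebraic closure of $L$. Put $d_j=(q^j-1)/(q-1)$.

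For $i\in\mathbb Z/t$ let $z_i=(x_i,y_i)$ be a pair of variables. For $I\subset\mathbb Z/t$, an *$I$-form* is a polynomial over $\Omega$ that is homogeneous of degree one in each $z_i$ with $i\in I$ and involves no other variable. A *full form* is a $\mathbb Z/t$-form. The irreducible factors of a nonzero $I$-form are forms on the parts of a partition of $I$. Irreducibility always refers to $\Omega$, and $\sim$ denotes equality up to a nonzero scalar.

For distinct $i,j\in I$, write an $I$-form as $F=z_i^{\mathsf T}Mz_j$, where $M$ is a $2\times2$ matrix of polynomials in the other variables. Put $\Delta_{ij}F=\det M$. Up to sign, this is the usual Rayleigh difference of a multiaffine polynomial.

**Lemma 1.**

(a) *A nonzero form $F$ has $\Delta_{ij}F=0$ if and only if $z_i$ and $z_j$ occur in different irreducible factors of $F$.*

(b) *Let $I,I'$ be disjoint and nonempty. Let $S,S'$ be coprime $I$-forms and $T,T'$ coprime $I'$-forms. Up to scalars, $ST$ and $S'T'$ are the only reducible members of the pencil $\langle ST,S'T'\rangle$.*

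*Proof.* (a) We have $\det M=0$ exactly when $F$ is a product of a linear form in $z_i$ and a linear form in $z_j$ over the field of rational functions in the other variables. Now apply Gauss's lemma.

(b) For $i\in I$, let $\delta_i$ be the determinant of $S,S'$ regarded as linear forms in $z_i$. If $\delta_i=0$, then $S/S'$ is independent of $z_i$, so the irreducible factor of $S$ involving $z_i$ divides $S'$. Hence $\delta_i\neq0$. Define $\delta_j\ne0$ similarly from $T,T'$ for $j\in I'$. For $c\ne0$,
$$\Delta_{ij}(ST+cS'T')=c\,\delta_i\delta_j\ne0\qquad(i\in I,\ j\in I').$$
By (a), $ST+cS'T'$ is irreducible. ∎

Let $\phi$ be the ring automorphism that raises coefficients to the power $q$ and sends $z_i$ to $z_{i+1}$. A full form $F$ is *rational* if $\phi F=F$. For $z=(x,y)$, let $F[z]$ denote the result of substituting
$$z_i=(x^{q^i},y^{q^i})\qquad(0\le i<t).$$
If $z\in K^2$, then $(\phi F)[z]=F[z]^q$, so a rational form takes its values in $k$. A *zero* of a full form $F$ will mean a point $(x:y)\in\mathbb P^1(K)$ with $F[z]=0$.

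The next bound is the key to the paper. Its proof is in the spirit of Rédei's theory of lacunary polynomials.

**Lemma 2.** *An irreducible rational full form has at least $d_t-2qd_{t-2}$ zeros.*

*Proof.* Write $F=x_{t-1}U+y_{t-1}V$, where $U,V$ are forms in $z_0,\dots,z_{t-2}$. Let $z=(x,y)$ be a pair of indeterminates, and put $\alpha=U[z]$ and $\beta=V[z]$. Since $F=\phi F=x_0\,\phi U+y_0\,\phi V$, we obtain an identity of binary forms of degree $d_t$:
$$x\alpha^q+y\beta^q=x^{q^{t-1}}\alpha+y^{q^{t-1}}\beta. \tag{1}$$
Write $F=z_0^{\mathsf T}Mz_{t-1}$. Then
$$M[z]\binom{x^{q^{t-1}}}{y^{q^{t-1}}}=\binom{\alpha^q}{\beta^q}. \tag{2}$$

By Lemma 1, $\det M\ne0$. It has degree two in each of $z_1,\dots,z_{t-2}$. Since $q>2$, its distinct monomials remain distinct after substitution. So $\det M[z]$ is a nonzero binary form of degree $2qd_{t-2}$. In particular $(\alpha,\beta)\neq(0,0)$.

Let $g=\gcd(\alpha,\beta)$. Multiplying (2) by the adjugate matrix shows that $g^q$ divides both $x^{q^{t-1}}\det M[z]$ and $y^{q^{t-1}}\det M[z]$. Hence $g^q$ divides $\det M[z]$, and $\deg g\le2d_{t-2}$.

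Put $\alpha=g\alpha_1$, $\beta=g\beta_1$ and $h=x\alpha_1^q+y\beta_1^q$. The partial derivatives of $h$ are the coprime forms $\alpha_1^q$ and $\beta_1^q$. Thus $h$ has $d_t-q\deg g$ distinct roots on $\mathbb P^1(\Omega)$. By (1),
$$x^{q^{t-1}}\alpha_1+y^{q^{t-1}}\beta_1=g^{q-1}h.$$
At a root of $h$ we therefore have
$$x\alpha_1^q+y\beta_1^q=0=x^Q\alpha_1^q+y^Q\beta_1^q,\qquad(\alpha_1,\beta_1)\ne(0,0).$$
So $(x^Q:y^Q)=(x:y)$, and the root lies on $\mathbb P^1(K)$. As $F[z]=g^qh$, the lemma follows. ∎

### Dickson determinants

Let $\ell(x)=\sum_{j\in\mathbb Z/t}a_jx^{q^j}$ be a $k$-linear map of $K$ that is not linear over any larger subfield. Let $A=(a_{j-i}^{q^i})_{i,j}$ be its Dickson matrix, and put
$$f=\det\big(\operatorname{diag}(y_i)-\operatorname{diag}(x_i)A\big).$$
Since $A_{i+1,j+1}=A_{ij}^q$, this is a rational full form.

The Dickson matrix of a $k$-linear map is similar, through a Moore matrix, to its ordinary matrix (see [16]). The two therefore have the same rank. It follows that the zeros of $f$ are exactly the points $(x:\ell(x))$ with $x\in K^*$. For the use of Dickson matrices to study such point sets, see [19].

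Setting all $x_i=1$, write $Y=\operatorname{diag}(y_i)$ and $G=\operatorname{adj}(Y-A)$. Then $G_{ii}=\partial f/\partial y_i$. For $i\ne j$, the entry $G_{ij}$ is independent of $y_i,y_j$ and has degree at most one in each other variable. By homogenizing, we also regard it as a form in the $z_l$ with $l\neq i,j$. Jacobi's identity $G_{ii}G_{jj}-G_{ij}G_{ji}=f\,\partial^2f/\partial y_i\partial y_j$ gives the standard factorization
$$\Delta_{ij}f=-G_{ij}G_{ji}. \tag{3}$$

The bound in the next lemma is known from the theory of directions [5, 4]. We include a short proof.

**Lemma 3.** *Every $G_{ij}$ is nonzero. The form $f$ is irreducible and has at least $q^{t-1}+1$ zeros.*

*Proof.* By the assumption on $\ell$, the set $\{j:a_j\ne0\}$ generates $\mathbb Z/t$. So the directed graph of nonzero entries of $A$ is strongly connected.

In the formal expansion $(Y-A)^{-1}=\sum_{r\ge0}(Y^{-1}A)^rY^{-1}$, the $(i,j)$ entry is a sum over walks from $i$ to $j$. A shortest path contributes a monomial in the $y_l^{-1}$ that no other walk contributes. Hence $G_{ij}\ne0$. By (3) and Lemma 1, $f$ is irreducible.

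For $a\in K$ let $\kappa(a)=\dim_k\{x:\ell(x)=ax\}$. Counting nonzero $x$ gives $\sum_a d_{\kappa(a)}=d_t$.

Suppose $\kappa=\kappa(a)\ge1$. At the point $y_i=a^{q^i}$ the matrix $Y-A$ has corank $\kappa$, so its minor $G_{0,t-1}$ vanishes there to order at least $\kappa-1$. Every term of its Taylor expansion thus contains at least $\kappa-1$ distinct factors $y_i-a^{q^i}$ with $1\le i\le t-2$. Consequently the one-variable polynomial
$$G_{0,t-1}(y^q,\dots,y^{q^{t-2}})$$
vanishes at $a$ to order at least $q+\dots+q^{\kappa-1}=d_\kappa-1$. This polynomial is nonzero and has degree at most $qd_{t-2}$. The number of zeros of $f$ is therefore
$$d_t-\sum_{\kappa(a)\ge1}\big(d_{\kappa(a)}-1\big)\ \ge\ d_t-qd_{t-2}=q^{t-1}+1.\qquad∎$$

## 3. Proof of Theorem C

On $uW_{b,\sigma}$ the norm is given by
$$N\big(u(x+bx^\sigma)\big)=\Lambda(x^2),\qquad \Lambda(X)=N(u)(X-b^2X^\sigma). \tag{4}$$
The additive map $\Lambda$ is bijective, because $X/X^\sigma$ is a square for $X\neq 0$ and $b^2$ is not. So $uW_{b,\sigma}$ is planar.

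Conversely, let $W$ be planar. If $w'/w\in\omega K^*$, then $N(w+w')=N(w-w')$. Hence
$$w'/w\notin\omega K^*\qquad\text{for all nonzero }w,w'\in W. \tag{5}$$

Let $k=\{c\in L:cW\subset W\}$. This is a field $\mathbb F_q$ with $Q=q^t$ for some $t$, so $k\subset K$. If $t=1$, then $W$ is a multiple of $W_{b,1}=(1+b)K$. Assume from now on that $t\ge2$.

After scaling $W$, we may assume $1\in W$. Then $W\cap\omega K=0$ by (5), so
$$W=\{x+\omega\ell(x):x\in K\},$$
where $\ell$ is linear over $k$ and over no larger subfield. Let $A,f,G$ be as in Section 2. Identify $(x,y)\in K^2$ with $x+\omega y\in L$. The zeros of $f$ are then the lines $Kw$ with $0\neq w\in W$.

Put $\nu=\omega^2$. Let $J$ be the $\Omega$-algebra automorphism given by
$$x_i\mapsto\nu^{q^i}y_i,\qquad y_i\mapsto x_i.$$
It commutes with $\phi$, and $(JF)[z]=F[\omega z]$ for $z\in K^2$. By (5),
$$f\text{ and }Jf\text{ have no common zero.} \tag{6}$$

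On each space of $I$-forms, $J^2$ is a scalar. On full forms this scalar is $N_{K/k}(\nu)$, a nonsquare of $k$. The eigenvalue of a rational eigenvector of $J$ would lie in $k$. Hence
$$F\text{ and }JF\text{ are linearly independent for every nonzero rational full form }F. \tag{7}$$

### Step 1. The pencil has a reducible rational member

Consider the $q+1$ forms $af+a'Jf$ with $(a:a')\in\mathbb P^1(k)$. By (6), every point of $\mathbb P^1(K)$ is a zero of exactly one of them. Suppose they are all irreducible. Apply Lemma 3 to $f$, note that $Jf$ has equally many zeros, and apply Lemma 2 to the other $q-1$ members. This gives
$$Q+1\ \ge\ 2(q^{t-1}+1)+(q-1)(d_t-2qd_{t-2})=Q+1+2q,$$
which is absurd.

Let $P$ be a reducible member. Since $\phi P=P$, its irreducible factors define a translation-invariant partition of $\mathbb Z/t$. This is the partition into the cosets of a subgroup $B$ of index $e\ge2$. Thus
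$$P=F_0F_1\cdots F_{e-1},$$
where $F_i$ is an irreducible $(B+i)$-form and $\phi F_i\sim F_{i+1}$, with these indices taken modulo $e$.

Put $F_i'=JF_i$. By (7), $P$ and $JP$ span the pencil, so
$$f=a\,F_0\cdots F_{e-1}+a'\,F_0'\cdots F'_{e-1}. \tag{8}$$
Since $f$ is irreducible, $aa'\ne0$ and $F_i\not\sim F_i'$ for every $i$.

Steps 2 and 3 will show that $B=\{0\}$. Suppose, for a contradiction, that $r=|B|\ge2$. Write (8) as
$$f=EF_0+E'F_0',\qquad E=aF_1\cdots F_{e-1},\quad E'=a'F_1'\cdots F'_{e-1}.$$
Here $E,E'$ are coprime forms on the complement $B^c$ of $B$. Let $\mathcal E=\langle E,E'\rangle$ be their span over $\Omega$.

### Step 2. The shape of the cofactors

**Claim.** *For each $j\in B$ there are polynomials $g_j,g_j'$ in the variables indexed by $B$ such that $G_{0j}=Eg_j+E'g_j'$.*

For $j=0$ this follows from $G_{00}=\partial f/\partial y_0$. Let $j\ne0$, write $\Delta=\Delta_{0j}$, and suppose the claim fails for $j$.

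Specialize the $z_l$ with $l\in B\setminus\{0,j\}$ to values $\zeta$ in $\Omega$. (If $r=2$ there is nothing to specialize.) By Lemma 1, $\Delta F_0\neq0$. So for all $\zeta$ in a dense open set,
$$G_{0j}(\zeta)\notin\mathcal E\qquad\text{and}\qquad(\Delta F_0)(\zeta)\ne0.$$
Now $(\Delta f)(\zeta)$ is a binary quadratic form in $E,E'$, in which $E^2$ has coefficient $(\Delta F_0)(\zeta)$. Therefore
$$(\Delta f)(\zeta)=HH',$$
where $H,H'$ are nonzero members of $\mathcal E$, neither proportional to $E'$.

By (3), $G_{0j}(\zeta)$ divides $HH'$. So we can write
$$H=ST,\qquad H'=S'T',\qquad G_{0j}(\zeta)=ST'.$$
All three products are $B^c$-forms. Hence $S,S'$ are $I$-forms and $T,T'$ are $I'$-forms, where $B^c=I\sqcup I'$.

Since $G_{0j}(\zeta)\notin\mathcal E$, we have $S\not\sim S'$ and $T\not\sim T'$. Thus $I,I'$ are nonempty and $H,H'$ is a basis of $\mathcal E$. The forms $H,H'$ are coprime because $E,E'$ are. By Lemma 1(b), they are the only reducible members of $\mathcal E$ up to scalars.

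If $e\ge3$, then $E'$ is a third reducible member, a contradiction.

Suppose $e=2$. We have just shown that the pair $\{H,H'\}$ is independent of $\zeta$ up to scalars. Fix such a pair and write
$$f=HR+H'R',$$
where $R,R'$ is a basis of $\mathcal F=\langle F_0,F_0'\rangle$. In the expression of $\Delta f$ as a quadratic form in $H,H'$, the coefficients of $H^2$ and $H'^2$ are $\Delta R$ and $\Delta R'$. They vanish on a dense set of $\zeta$, so they are zero. Hence $R$ and $R'$ are reducible.

The map $\phi$ carries $\mathcal E=\langle F_1,F_1'\rangle$ onto $\mathcal F$ and preserves reducibility. So it carries $\{H,H'\}$ to $\{R,R'\}$, up to scalars. The map $J$ preserves $\mathcal E$, so up to scalars it either fixes both $H$ and $H'$ or interchanges them. Since it commutes with $\phi$, it does the same to $R$ and $R'$.

In both cases $J$ preserves the pencil $\langle HR,H'R'\rangle$. This pencil contains $f$, hence also $Jf$ and $P$. The forms $R,R'$ are coprime, so Lemma 1(b) gives $P\sim HR$ or $P\sim H'R'$. These forms have at least four irreducible factors, whereas $P$ has two. This contradiction proves the claim.

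### Step 3. A common zero

Set all $x_i=1$, and write $y_B=(y_j)_{j\in B}$. On the irreducible hypersurface $f=0$ in $\Omega^t$, the claim gives
$$F_0G_{0j}=E'\,\eta_j(y_B)\qquad(j\in B), \tag{9}$$
where $\eta_j=F_0g_j'-F_0'g_j$.

Let $\mathcal V$ be the open part of this hypersurface on which $F_0$ and all the $G_{0j}$, $j\in\mathbb Z/t$, are nonzero. It is nonempty, because each of these nonzero polynomials omits a variable and $f$ omits none. At a point of $\mathcal V$, the left kernel of $Y-A$ is spanned by the row $(G_{0j})_j$.

Given a row vector $\xi\in(\Omega^*)^t$, put $y_j=(\xi A)_j/\xi_j$. Then $\xi(Y-A)=0$, so $f(y)=0$. By the preceding paragraph, the vectors $\xi$ for which $y\in\mathcal V$ form a nonempty open subset of $\Omega^t$. For such $\xi$, equation (9) provides a scalar $s$ with
$$\xi_j=s\,\eta_j(y_B),\qquad(\xi A)_j=s\,y_j\,\eta_j(y_B)\qquad(j\in B).$$

The right-hand sides depend on only $r+1$ parameters. So the linear map
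$$\xi\mapsto\big(\xi_j,(\xi A)_j\big)_{j\in B}$$
has rank at most $r+1$. Its rank equals $r+\operatorname{rank}A_{B^c,B}$, where $A_{B^c,B}$ is the submatrix with rows in $B^c$ and columns in $B$. Therefore
$$\operatorname{rank}A_{B^c,B}\le1<r.$$

It follows that the $K$-space
$$\{v\in K^t: v\text{ and }Av\text{ are both supported on }B\}$$
is nonzero. The semilinear map $\psi:(v_j)\mapsto(v_{j-e}^{\,q^e})$ satisfies $\psi^r=1$, commutes with $A$, and preserves this space. By Galois descent, it fixes a nonzero vector $v$ in the space. It also fixes $Av$. So there are $x\in K^*$ and $y\in K$ with
$$v_j=x^{q^j},\qquad(Av)_j=(xy)^{q^j}\qquad(j\in B).$$

Thus $(Y-A)v=0$ whenever $y_j=y^{q^j}$ for all $j\in B$, whatever the other $y_j$ are. With $z=(1,y)$, this gives the identity
$$F_0[z]\,E+F_0'[z]\,E'=0$$
in the variables indexed by $B^c$. Hence $F_0[z]=F_0'[z]=0$. Then $z$ is a common zero of $P$ and $JP$, and so of $f$ and $Jf$. This contradicts (6). Therefore $B=\{0\}$.

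### Step 4. Conclusion

Now $F_0$ is a linear form in $z_0$ with $\phi^tF_0\sim F_0$. So it is proportional to a linear form over $K$, whose kernel is a line $Ku\subset L$.

Use coordinates $z=u(x+\omega y)$ on $L$. Up to nonzero constants, $P[z]$ is $N_{K/k}(y)$ and $(JP)[z]=P[\omega z]$ is $N_{K/k}(x)$. By (8), there is a constant $c\ne0$ such that every element of $W$ satisfies
$$N_{K/k}(y)=c\,N_{K/k}(x).$$

Hence $W=\{u(x+\omega\ell_1(x)):x\in K\}$ for an additive bijection $\ell_1$ with $N_{K/k}(\ell_1(x)/x)=c$ on $K^*$. The norm of an element determines its quadratic character. By (Q1), $\ell_1(x)=a_1x^\sigma$, and so $W=uW_{a_1\omega,\sigma}$. ∎

## 4. Proof of Theorem A

Let $W\subset L$ be an additive subgroup of order $Q$. If $c\in\mu$ and $cW=W$, then $W$ is a vector space over $\mathbb F_p(c)$. This forces $c\in K$, so $c=\pm1$. Thus the orbit $\mu W$ has $(Q+1)/2$ members. They meet pairwise in $0$ exactly when $W$ is planar. In that case the nonzero vectors they cover are those with norm in $\Lambda(\square)$, where $\Lambda$ is as in (4).

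**Lemma 4.** *Let $W=W_{b,\sigma}$ with $\sigma\ne1$, and let $W'=u'W_{b',\sigma'}$. Let $\Lambda,\Lambda'$ be the corresponding maps (4). Suppose that $\Lambda'(X)=\Lambda(\zeta X^\rho)$ with $\zeta\in K^*$ and $\rho\in\operatorname{Aut}K$. Then for every $\zeta_1\in\zeta\square$ we can write*
$$W'=u_1W_{b_1,\sigma},\qquad N(u_1)=\zeta_1,\qquad b_1^2=b^2\zeta_1^\sigma/\zeta_1.$$

*Proof.* The hypothesis reads
$$N(u')(X-b'^2X^{\sigma'})=\zeta X^\rho-b^2\zeta^\sigma X^{\rho\sigma}.$$
Distinct automorphisms are linearly independent, so there are two cases.

- If $\rho=1$ and $\sigma'=\sigma$, take $(u_1,b_1)=(u',b')$.
- If $\rho=\sigma'=\sigma^{-1}$, take $(u_1,b_1)=(u'b',1/b')$.

Comparing coefficients gives the assertion for $\zeta_1=\zeta$. For $a\in K^*$, the identity $u_1W_{b_1,\sigma}=(u_1a)W_{b_1a^\sigma/a,\,\sigma}$ then replaces $\zeta$ by $\zeta a^2$. ∎

**Every $\mathcal S_{b,\tau}$ is a spread of a flag-transitive plane.** Put $W=W_{b,\tau}$ and $\sigma=\tau|_K$. The identity $b^2\Lambda(X)^\sigma=\Lambda(b^2X^\sigma)$ shows that the two $\mu$-orbits in $\mathcal S_{b,\tau}$ cover the vectors with norms in $\Lambda(\square)$ and $\Lambda(b^2\square)$ respectively. These sets partition $K^*$, so $\mathcal S_{b,\tau}$ is a spread.

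Choose $\delta$ with $N(\delta)=b^2$. The map $\gamma:w\mapsto\delta w^\tau$ normalizes $\mu$ and sends the first orbit to the second. Since $bb^\tau\in K$, we have $W^{\tau^2}=(bb^\tau)^{-1}W$. Therefore
$$\gamma^2W=\frac{\delta\delta^\tau}{bb^\tau}\,W\in\mu W.$$
So $\langle\mu,\gamma\rangle$ preserves the spread and is transitive on it.

**There are no others.** A $\mu$-invariant spread is a union $\mu W\cup\mu W'$ of two orbits, with $W,W'$ planar. By Theorem C, $W=uW_{b,\sigma}$ and $W'=u'W_{b',\sigma'}$.

If $\sigma=\sigma'=1$, then all components are $K$-subspaces and the spread is $\mathcal S_{b,1}$. Otherwise we may assume $\sigma\neq1$ and, after scaling the spread, $u=1$.

The sets $\Lambda(\square)$ and $\Lambda'(\square)$ partition $K^*$. Thus $\Lambda^{-1}\Lambda'$ interchanges squares and nonsquares. By (Q1) it is $X\mapsto\zeta X^\rho$ with $\zeta$ a nonsquare. Lemma 4 with $\zeta_1=b^2$ gives
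$$W'=u_1W_{b_1,\sigma},\qquad N(u_1)=b^2,\qquad b_1^2=(b^2)^\sigma.$$
The two extensions of $\sigma$ to $L$ take opposite values at $b$. So $b_1=b^\tau$ for one of them, and $W_{b_1,\sigma}=W^\tau$. The spread is $\mathcal S_{b,\tau}$. ∎

## 5. Proof of Theorem B

We may assume $t\ge2$, since otherwise $\Pi$ is Desarguesian. By (Q2), we may also assume that $\Pi$ comes from a spread $\mathcal S$ whose stabilizer $\Gamma$ in $L^*\rtimes\operatorname{Aut}L$ is transitive on it. By Theorem A, it suffices to show that $\mathcal S$ is $\mu$-invariant.

### Step 1. A large cyclic subgroup

By transitivity, the field $k=\{c\in L:cW\subset W\}$ is the same for all $W\in\mathcal S$. The group $C=\Gamma\cap L^*$ is normal in $\Gamma$, of index dividing $2n$. The number $h$ of its orbits on $\mathcal S$ therefore divides $\gcd(Q+1,2n)=2m$.

The stabilizer in $C$ of a component is $k^*$, so $|C|=|k^*|(Q+1)/h$. As $|k^*|$ is even, this is a multiple of $(Q+1)/m$. Hence $\mathcal S$ is invariant under
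$$\mu^m=\{c^m:c\in\mu\}.$$
This proves the theorem when $m=1$. It is essentially Ebert's reduction [9].

We next check that $k$ is the kernel. By Zsigmondy's theorem, $p^{2n}-1$ has a primitive prime divisor $\pi$. It divides $Q+1$ and exceeds $2n$. So $\mu^m$ contains an element $c$ of order $\pi$, and $\mathbb F_p(c)=L$. This element normalizes the kernel, a field of degree at most $n$ over $\mathbb F_p$, and must therefore centralize it. Thus the kernel consists of $L$-linear maps, and it equals $k$.

From now on assume that $q=|k|>32(tm)^4$.

### Step 2. Every component is planar

Suppose $W\in\mathcal S$ is not planar. Then $N(w_1)=N(w_2)$ for some $w_1\neq\pm w_2$ in $W$. Put $w=w_1+w_2$ and $\theta=(w_1-w_2)/w$. Then $\theta\in\omega K^*$, and both $w$ and $\theta w$ lie in $W$.

The degree of $\theta$ over $k$ is at most $2t$. By (Q3) and orthogonality of characters, the number of $\lambda\in k$ for which $\lambda+\theta$ is an $m$th power in $k(\theta)$ is at least
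$$q/m-(2t-1)\sqrt q>1.$$
Choose such a $\lambda\ne0$. Then
$$c=\frac{\lambda-\theta}{\lambda+\theta}=(\lambda+\theta)^{Q-1}\in\mu^m\setminus\{\pm1\}.$$
The distinct components $W$ and $cW$ both contain $(\lambda-\theta)w\ne0$, a contradiction.

By Theorem C, every component has the form $uW_{b,\sigma}$. The largest field over which this subgroup is linear is the fixed field of $\sigma$. So $\sigma$ generates $\operatorname{Gal}(K/k)$.

### Step 3. Components in different $\mu$-orbits have no nonzero norm in common

Suppose that $W=uW_{b,\sigma}$ and $W'=u'W_{b',\sigma'}$ are components with $W'\notin\mu W$ and $\Lambda(\square)\cap\Lambda'(\square)\ne\emptyset$. After scaling the spread, assume $u=1$. We shall find $c\in\mu^m$ with $W\cap cW'\ne0$, which is a contradiction.

*An irreducible variety.* Regard $K$ as affine $t$-space over $k$. Over $\Omega$ use the coordinates $x_j$, $0\le j<t$, that equal $x^{q^j}$ on $K$. Put
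$$w=x+bx^\sigma,\qquad w'=u'(y+b'y^{\sigma'}).$$
If $\sigma$ is $x\mapsto x^{q^s}$, the conjugates of $w$ become the linear forms
$$w_j=x_j+b^{q^j}x_{j+s},\qquad\bar w_j=x_j-b^{q^j}x_{j+s}\qquad(0\le j<t),$$
with subscripts of $x$ read modulo $t$. Define the linear forms $w_j',\bar w_j'$ in $y$ in the same way.

Let $\mathcal X_0$ be the $k$-variety defined by $N(w)=N(w')$ and $\prod_jx_jy_j\ne0$. On it put
$$Z_j=w_j\bar w_j=w_j'\bar w_j'.$$
Since $\Lambda$ and $\Lambda'$ are invertible and $k$-linear, the equations express each $x_j^2$ and each $y_j^2$ as a linear form in $Z=(Z_0,\dots,Z_{t-1})$. So $Z:\mathcal X_0\to\mathbb A^t$ is étale. We choose a geometrically irreducible component $\mathcal X$, defined over $k$, as follows.

(i) Suppose $\Lambda^{-1}\Lambda'$ is not of the form $\zeta X^\rho$. Then the $2t$ linear forms just mentioned are pairwise nonproportional, hence independent modulo squares in $\Omega(Z)$. So $\mathcal X=\mathcal X_0$ is geometrically irreducible.

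(ii) Suppose $\Lambda^{-1}\Lambda'(X)=\zeta X^\rho$. Then $\zeta$ is a square, since the norm sets meet. By Lemma 4 with $\zeta_1=1$, we may choose the presentation $W'=u'W_{\pm b,\sigma}$ with $u'\in\mu$. The sign is minus, because $W'\notin\mu W$. With this presentation, let $\mathcal X$ be the component $y=x$. On it $w'_j\sim\bar w_j$.

*The ratios $c_j=w_j/w_j'$.* Fix an index $i$. Since $j\mapsto j+s$ is a $t$-cycle, the equations $w_j=0$ for $j\ne i$ have a solution $x$ with all coordinates nonzero. At this solution $\bar w_j\ne0$ for $j\neq i$. Also $Z_i\ne0$, because $\Lambda$ is invertible.

In case (ii), take $y=x$. In case (i), choose $y$ in the same way with $\bar w'_j=0$ for $j\ne i$, and scale it so that the two values of $Z_i$ agree. In both cases we obtain a point of $\mathcal X$ at which $Z_j=0$ and $\bar w_jw_j'\neq0$ for all $j\ne i$. Near this point,
$$c_j=\frac{Z_j}{\bar w_jw_j'}=(\text{unit})\cdot Z_j\qquad(j\ne i).$$

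As $Z$ is étale, these $t-1$ functions $c_j$ are algebraically independent. Moreover, $c_j$ has a simple zero along the component of $Z_j=0$ through this point. Every other $c_l$ is generically a unit along that divisor, because $Z_l$ is. Since $i$ was arbitrary and $t\ge2$, such a divisor exists for every $j$. Hence $c_0,\dots,c_{t-1}$ are independent modulo $m$th powers in the function field $\Omega(\mathcal X)$.

*A rational point.* Let $a$ range over another copy of the affine space $K$. Let $\mathcal Y$ be the $k$-variety of triples $(x,y,a)$ such that $(x,y)\in\mathcal X$, all $Z_j\ne0$, and
$$(a-\omega)^mw=(a+\omega)^mw'.$$
Over $\Omega$ this last condition is equivalent to
$$\left(\frac{a_j+\omega^{q^j}}{a_j-\omega^{q^j}}\right)^m=c_j\qquad(0\le j<t).$$
Since $p\nmid m$, Kummer theory shows that $\mathcal Y$ is geometrically irreducible. The closure of its image in the $a$-space is thus a geometrically irreducible $k$-variety. It has dimension at least $t-1$, by the algebraic independence proved above.

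This image lies in the zero set of the determinant $D(a)$ of the $k$-linear map
$$W\oplus W'\to L,\qquad(w,w')\mapsto(a-\omega)^mw-(a+\omega)^mw'.$$
The polynomial $D$ is defined over $k$, in $t$ variables, and has degree at most $2tm$. So either $D=0$, or $D$ has an absolutely irreducible factor defined over $k$.

Since $q>2(2tm)^4$, (Q4) gives $a\in K$ with $D(a)=0$. Then
$$c=\left(\frac{a+\omega}{a-\omega}\right)^m$$
lies in $\mu^m$ and satisfies $W\cap cW'\ne0$. This is the required contradiction.

### Step 4. Conclusion

By Step 2, each component has exactly $(Q-1)/2$ distinct nonzero norms. By Step 3, $\mathcal S$ therefore meets at most two $\mu$-orbits. Each orbit has $(Q+1)/2$ members and $|\mathcal S|=Q+1$, so $\mathcal S$ is the union of two full orbits. Theorem A now applies. ∎
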